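\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr\,deg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

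\title{Looking at the mirror from an arbitrary differential field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zudilin proved that the Yukawa coupling $K(q)$ of the quintic satisfies no
algebraic differential equation of order less than $7$ over $\CC(q)$. We show
that the same holds over every differential field over which the mirror map is
transcendental, while over any other field the order is at most~$1$. The field
of all functions meromorphic in the unit disc is of the first kind. We prove
both statements for every locally universal family of Calabi--Yau threefolds
with a point of maximally unipotent monodromy and a non-constant coupling. With
$h$ moduli, the disc becomes the unit polydisc and $7$ becomes $(h+1)(3h+4)/2$.
We also find the exact orders for the Dwork family in every dimension at least
three, and we settle two questions raised by Zudilin.
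\end{abstract}

\maketitle

A transcendence proof for the values of a function usually begins with a
question about the function itself: which algebraic differential equations does
it satisfy? For the modular invariant the answer is known. Its third order
equation cannot be shortened over $\CC(q)$; this theorem of Mahler \cite{Ma} is
an ingredient of Nesterenko's work \cite{Ne}. Freitag and Scanlon \cite{FS}
showed that the equation cannot be shortened over any differential field, unless
the function is algebraic over that field.

Mirror symmetry supplies functions that resemble modular ones without being
modular. Klemm, Lian, Roan and Yau \cite{KLRY} found equations of order $7$ for
the mirror map $z(q)$ and the Yukawa coupling $K(q)$ of the quintic. Zudilin
\cite[Theorem~4]{Z} proved that $K$ satisfies no equation of smaller order over
$\CC(q)$, and raised two questions. Does the differential field of $K$ have
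generators whose coefficients are integers of polynomial growth, as Nesterenko's
method would require? Is $K$ algebraic over the differential field generated by
$q$ and $z(q)$? Later, Movasati \cite{Mo1,Mo2} gave seven algebraically
independent functions that satisfy a system of Ramanujan type. The moduli spaces
that carry such systems were constructed for threefolds with any number of moduli
in \cite{AMSY}, and for the Dwork family in \cite{MN}. General Ax--Schanuel
theorems for periods are proved in \cite{BCFN,BT}, and the theorem of Freitag
and Scanlon is extended to other uniformizing maps in \cite{CFN,BCFN,PS}.

Our aim is to free Zudilin's theorem both from the field $\CC(q)$ and from the
quintic. The main result is Theorem~\ref{th:CY}. It concerns any family of
Calabi--Yau threefolds with $h$ moduli, a point of maximally unipotent monodromy
and a non-constant coupling. \emph{Every non-zero Yukawa coupling of such a
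family has order exactly $(h+1)(3h+4)/2$ over every differential field over which
the mirror map is not algebraic, and the field of all functions meromorphic in the
unit polydisc is such a field.} It follows that both of Zudilin's questions have
negative answers. Theorem~\ref{th:s} treats higher dimensions, and
Theorem~\ref{th:several} shows that the quintic coupling has no modular
equations.

The algebraic half of the proof, in Section~3, follows the method of Ax
\cite{Ax} as developed by Bl\'azquez-Sanz, Casale, Freitag and Nagloo
\cite{BCFN}; the use of differential Galois groups in this problem comes from
\cite{Z,BZ}. The main new ingredient is analytic. In Section~4 we show, by two
applications of the maximum principle, that the Hodge--Riemann inequalities
prevent the mirror map from extending to the polydisc with finitely many
branches.

\section{The quintic as a motivation}

Let $s\ge5$ be an integer and put $m=s-1$. The Dwork family of dimension $s-2$
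leads to the equation
\begin{equation}\label{eq:hyp}
\bigl(\delta_z^{m}-sz(s\delta_z+1)\dotsb(s\delta_z+s-1)\bigr)f=0,
\qquad \delta_z=z\frac{d}{dz},
\end{equation}
on $X=\CC\setminus\{0,s^{-s}\}$; the quintic is the case $s=5$. The Frobenius
basis of solutions is defined by
\[
\sum_{j=0}^{m-1}f_j(z)H^j\equiv z^H\sum_{l\ge0}z^l\,
\frac{\prod_{k=1}^{sl}(sH+k)}{\prod_{k=1}^l(H+k)^s}\pmod{H^m}.
\]
Thus $f_0=\sum a_lz^l$ and $f_1=f_0\log z+\sum a_lb_lz^l$, where
$a_l=(sl)!/l!^s$ and $b_l=s\sum_{k=l+1}^{sl}1/k$. Put
\[
\tau=\frac1{2\pi i}\,\frac{f_1}{f_0},\qquad q=e^{2\pi i\tau},\qquad
\delta=q\frac{d}{dq},\qquad K=s\,\delta^2\Bigl(\frac{f_2}{f_0}\Bigr).
\]
The inverse $z(q)$ of $q(z)$ is the \emph{mirror map}. For $s=5$ the function
$K=5+2875q+\dotsb$ is the Yukawa coupling of \cite{COGP}.

The sequence $b_l$ increases and stays below $s\log s$, and
$a_ls^{-sl}=O(l^{-m/2})$. The quotient $\sum a_lb_lz^l/\sum a_lz^l$ is a weighted
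mean of the $b_l$, and its derivative is non-negative on $[0,s^{-s})$. Hence
$q(z)$ has a positive derivative on this interval and increases to a limit
\[
q_s=q(s^{-s})<1
\]
(see \cite{KR} for finer results). Numerically, $q_5\approx5\cdot10^{-4}$.

Throughout the paper, functions are regarded as germs at a fixed base point with
large $\Im\tau$, which for \eqref{eq:hyp} we take on the imaginary axis. A
\emph{differential field} is a field of meromorphic germs that contains $\CC$
and is stable under differentiation with respect to $\tau$ (or to
$\tau_1,\dots,\tau_h$, when there are several variables). For a differential
field $\sC$ and a function or tuple $\theta$, let $\sC\langle\theta\rangle$ be
the differential field that they generate, and put
\[
\ord_{\sC}\theta=\trdeg_{\sC}\sC\langle\theta\rangle .
\]
For one function of one variable, this is the least order of an algebraic
differential equation for $\theta$ with coefficients in $\sC$. We write
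$\sM(\sD)$ for the field of functions meromorphic in a domain $\sD$, and $\DD$
for the disc $|q|<1$.

\begin{theorem}\label{th:quintic}
Let $s=5$.
\begin{itemize}
\item[(a)] If $z(q)$ is transcendental over a differential field $\sC$, then
$\ord_{\sC}K=7$ and $\ord_{\sC}z=6$. Otherwise $\ord_{\sC}K\le1$.
\item[(b)] The function $z(q)$ is transcendental over $\sM(\sD)$ for every domain
$\sD$ of the $q$-plane that contains the segment $[0,q_5]$.
\end{itemize}
In particular, $K$ satisfies no algebraic differential equation of order less than
$7$ with coefficients meromorphic in the unit disc.
\end{theorem}

The segment in (b) cannot be shortened, because $z(q)$ and $K(q)$ themselves are
meromorphic in a neighbourhood of $[0,q_5)$. The proof is completed in
Section~5.

\section{Threefolds with any number of moduli}

Let $X$ be a smooth irreducible affine variety of dimension $h\ge1$ that carries a
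polarized integral variation of Hodge structure of weight $3$ with Hodge numbers
$1,h,h,1$. Denote its fibre by $V=\bigoplus V^{p,3-p}$ and the polarization by
$\langle\,,\rangle$. Shrinking $X$, we may assume that the underlying algebraic
bundle is trivial and that $V^{3,0}$ is spanned by an algebraic section $\Omega$.
We suppose that $\Omega$ and its first derivatives span $V^{3,0}\oplus V^{2,1}$ at
every point. This holds for any locally universal family of Calabi--Yau
threefolds.

Write $\Omega=(u;v)=(u_0,\dots,u_h;v_0,\dots,v_h)$ in a flat rational symplectic
basis, and suppose that the functions $\tau_a=u_a/u_0$, $1\le a\le h$, are local
coordinates. The \emph{prepotential} and the \emph{Yukawa couplings} are
\begin{equation}\label{eq:F}
F=\frac{u\cdot v}{2u_0^2},\qquad
K_{abc}=\partial_a\partial_b\partial_cF,\qquad
\text{where}\quad\partial_a=\frac{\partial}{\partial\tau_a}.
\end{equation}
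Transversality gives $u\cdot dv=v\cdot du$, whence $\partial_aF=v_a/u_0$. By the
Hodge--Riemann relations, after a change of the sign of $v$ if necessary, the
Hermitian form
\begin{equation}\label{eq:HR}
\Im(\bar u\cdot v)
\end{equation}
is positive on $V^{3,0}$ and negative on $V^{2,1}$, and these two spaces are
orthogonal.

The \emph{mirror map} is the inverse map $\tau\mapsto z\in X$. Through it we
regard the elements of $\CC(X)$ as functions of $\tau$. We assume that the basis
is adapted to a point of maximally unipotent monodromy \cite{Mor}. All that we
use of this is the following: in the variables $q_a=e^{2\pi i\tau_a}$, the
elements of $\CC(X)$ are meromorphic at $q=0$ and the couplings are holomorphic
at $q=0$. We call these data a \emph{Calabi--Yau variation with $h$ moduli}.
Under mirror symmetry, the existence of a non-constant coupling means that some
genus zero Gromov--Witten invariant of non-zero degree does not vanish.

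We need some standard facts \cite{De,Sch,An}. The connection has regular
singularities, so its differential Galois group is the Zariski closure of the
monodromy group. This group is reductive. Let $\fg\subset\mathfrak{sp}(V)$ be its
Lie algebra; it is stable under complex conjugation. The \emph{theorem of the
fixed part} states that the Hodge components of a global flat section of a
polarized variation are flat. Applied to the tensors fixed by $\fg$, it shows that
at every point $\fg=\bigoplus\fg^p$, where $\fg^p$ raises the first Hodge index by
$p$, and that the differential of the period map takes its values in $\fg^{-1}$.
In particular, $\fg^{-1}\Omega=V^{2,1}$.

An alternative of the following kind was put forward by Cecotti \cite{Ce}. We
include a short proof.

\begin{proposition}\label{pr:Sp}
If some coupling $K_{abc}$ is non-constant, then $\fg=\mathfrak{sp}(V)$.
\end{proposition}

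\begin{proof}
Suppose that $\fg^{-2}\Omega=\fg^{-3}\Omega=0$ at every point. Then the vector
fields defined by $\fg$ on $\mathbb P(V)$ are tangent to the image of $[\Omega]$
and span its tangent spaces. So this image is locally an orbit of an algebraic
group, and $F$ is an algebraic function of $\tau$. The couplings are then
algebraic and periodic, hence constant, contrary to the hypothesis.

So at some point $\fg^{-2}\Omega\ne0$ or $\fg^{-3}\ne0$. If $\xi\in\fg^{-2}$ and
$\xi\Omega\ne0$, choose $\eta\in\fg^{-1}$ with
$\langle\eta\Omega,\xi\Omega\rangle\ne0$. Then
$\langle[\xi,\eta]\Omega,\Omega\rangle=-2\langle\eta\Omega,\xi\Omega\rangle\ne0$.
Thus $\fg^{-3}\ne0$ in both cases.

Identify $\mathfrak{sp}(V)$ with $\Sym^2V$. We have shown that
$\bar\Omega^2\in\fg$. Hence $\fg$ contains $\Omega^2$, $\Omega\bar\Omega$ and
$[\fg^{-1},\Omega^2]=\Omega\,V^{2,1}$. Taking brackets with $\bar\Omega^2$ and
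complex conjugates, we get $\Omega\alpha,\bar\Omega\alpha\in\fg$ for all
$\alpha\in V^{2,1}\oplus V^{1,2}$. Finally, for $\alpha,\beta$ in this space,
\[
[\Omega\alpha,\bar\Omega\beta]
=\langle\Omega,\bar\Omega\rangle\,\alpha\beta
+\langle\alpha,\beta\rangle\,\Omega\bar\Omega ,
\]
so that $\alpha\beta\in\fg$. These elements span $\Sym^2V$.
\end{proof}

For the equation \eqref{eq:hyp}, the Lie algebra $\fg$ of the Galois group is
$\mathfrak{sp}_m$ if $s$ is odd and $\mathfrak{so}_m$ if $s$ is even
\cite[Theorem~6.5]{BH}. Let $\sP$ be the space of solutions of \eqref{eq:hyp}, or
the span of the periods $u_0,\dots,v_h$ of a Calabi--Yau variation with a
non-constant coupling. In both cases $\sP$ is the standard representation of
$\fg$.

\begin{lemma}\label{le:quad}
Let $f,g\in\sP$ be linearly independent. If $f^*,g^*\in\sP$ satisfy
$f^*g=fg^*$, then $f^*=\lambda f$ and $g^*=\lambda g$ for some $\lambda\in\CC$.
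\end{lemma}

\begin{proof}
The quadratic relations among the functions in $\sP$ form a $\fg$-submodule of
$\Sym^2\sP$ that contains no non-zero square. For $\mathfrak{sp}$ this submodule
is zero. For $\mathfrak{so}_m$ it lies in the invariant line, whose non-zero
elements have rank $m\ge5$. Since $f^*g-fg^*$ has rank at most $4$, it vanishes in
$\Sym^2\sP$, and unique factorization applies.
\end{proof}

\section{Formalism of derivations}

In this section $dY=AY$ is an integrable system with regular singularities on a
smooth irreducible affine variety $X$ of dimension $h$. Here $Y$ is a fundamental
matrix, $k=\CC(X)$, and $\sL=k(Y)$ is the Picard--Vessiot field. We make two
assumptions:
\begin{itemize}
\item[(i)] the Lie algebra $\fg$ of the Galois group is simple;
\item[(ii)] the system has infinite monodromy on every curve that maps
non-constantly to $X$.
\end{itemize}
Both hold for \eqref{eq:hyp}. They also hold for a Calabi--Yau variation with a
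non-constant coupling: (i) is Proposition~\ref{pr:Sp}, and (ii) holds because
finite monodromy would make the period map constant on the curve, by the theorem
of the fixed part.

Let $\tau_1,\dots,\tau_h\in\sL$ be local coordinates, with partial derivatives
$\partial_a$. The space $\Theta=\sum\sL\,\partial_a$ is spanned by the canonical
extensions to $\sL$ of the derivations of $k$. An element $\xi\in\fg$ acts on
$\sL$ as the $k$-derivation with $\xi(Y)=Y\xi$. These derivations commute with the
canonical extensions, and $\Der_k\sL=\sL\otimes\fg$. We correct them so that they
fix $\tau$:
\[
\wt\xi=\xi-\sum_{a}\xi(\tau_a)\,\partial_a .
\]
The derivations $[\partial_a,\wt\xi\,]$ and
$[\wt\xi,\wt\eta\,]-\wt{[\xi,\eta]}$ lie in $\Theta$ and annihilate $\tau$, so they
vanish. Hence
\[
\widehat\fg=\wt\fg\oplus\CC\partial_1\oplus\dots\oplus\CC\partial_h
\]
is a Lie algebra, in which $\wt\fg\cong\fg$ and the $\partial_a$ are central.
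Moreover, $\Der_\CC\sL=\sL\otimes\widehat\fg$.

\begin{lemma}\label{le:h}
Let $\sC$ be a differential field and $\sE=\sC\sL$. Restriction to $\sL$
identifies $\Der_{\sC}\sE$ with $\sE\otimes\fh(\sC)$, for some Lie subalgebra
$\fh(\sC)\subset\widehat\fg$. For every tuple $\theta$ of elements of $\sL$,
\begin{equation}\label{eq:ord}
\fh(\sC\langle\theta\rangle)=\{D\in\fh(\sC):D\theta=0\},\qquad
\ord_{\sC}\theta=\dim_\CC\fh(\sC)\theta .
\end{equation}
\end{lemma}

\begin{proof}
Restriction embeds $\Der_{\sC}\sE$ into $\sE\otimes\widehat\fg$. If $D$ is a
$\sC$-derivation, then so is $[\partial_a,D]$, and its restriction is obtained by
applying $\partial_a$ to the coefficients of $D$. The image is therefore stable
under differentiation of the coefficients, so its reduced echelon basis has
constant entries. This defines $\fh(\sC)$, which is closed under brackets because
$\Der_{\sC}\sE$ is. The extension to $\sE$ of an element of $\fh(\sC)$ commutes
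with all $\partial_a$, and this gives the first formula in \eqref{eq:ord}. The
second follows from $\trdeg_{\sC}\sE=\dim\fh(\sC)$.
\end{proof}

The next lemma turns a relation over $\sC$ into a family of subvarieties. We
write $A(D)$ for the contraction of a matrix of $1$-forms $A$ with a derivation
$D$.

\begin{lemma}\label{le:spread}
Let $X'$ be a smooth irreducible affine variety, and let $\sE\supset\sC$ be a field
that contains $k'=\CC(X')$. Let $d-A'$ be an integrable connection on
$\mathcal O_{X'}^n$, and let $U\subset\sE^n$ be a subspace that is stable under
$D-A'(D)$ for all $D\in\Der_{\sC}\sE$. Then there are smooth irreducible varieties
$Z$ and $B$ with $\CC(Z)\subset\sE$, a dominant morphism $Z\to X'$, and a smooth
morphism $Z\to B$ that is a topological fibre bundle, with the following
properties. The space $U$ comes from a subbundle of $\mathcal O_Z^n$ that is flat
along the fibres of $Z\to B$. Every element of $k'$ that is transcendental over
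$\sC$ is non-constant on each component of a general fibre.
\end{lemma}

\begin{proof}
If $D$ annihilates $\sC k'$, then $A'(D)=0$, so $D$ annihilates the reduced
echelon basis of $U$. Hence the entries of this basis are algebraic over
$\sC k'$. Let $x_1,\dots,x_e\in k'$ be a transcendence basis of $\sC k'$ over
$\sC$. Choose a subfield $\sC_0\subset\sC$, finitely generated over $\CC$, such
that the field $\sE_0$ generated by $\sC_0k'$ and these entries is algebraic over
$\sC_0(x_1,\dots,x_e)$. The derivations $\partial/\partial x_i$ span
$\Der_{\sC_0}\sE_0$, and they extend to $\sC$-derivations of $\sE$. It remains to
take sufficiently small models $Z$ of $\sE_0$ and $B$ of $\sC_0$.
\end{proof}

The following statement is a variant of \cite[Theorem~A]{BCFN}, in the form that
we need.

\begin{proposition}\label{pr:alt}
If $k$ is not algebraic over a differential field $\sC$, then
$\fh(\sC)\supset\wt\fg$.
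\end{proposition}

\begin{proof}
Let $\fp\subset\fg$ be the projection of $\fh=\fh(\sC)$. If $\fp=\fg$, then
$\fh\supset[\fh,\fh]=\wt\fg$, as required. Suppose that $\fp\ne\fg$. If $\fp=0$,
replace it by any one-dimensional subalgebra. For every $D\in\Der_{\sC}\sE$ we
have
\begin{equation}\label{eq:DY}
DY=A(D)Y+Y\xi_D,\qquad \xi_D\in\sE\otimes\fp .
\end{equation}
For $\eta\in\fp$ this gives
\[
D(Y\eta Y^{-1})-[A(D),Y\eta Y^{-1}]=Y[\xi_D,\eta]Y^{-1}.
\]
So Lemma~\ref{le:spread} applies to $U=Y(\sE\otimes\fp)Y^{-1}$ and the adjoint
connection. This space lies in the flat subbundle $Y\fg Y^{-1}$, which corresponds
to the adjoint representation.

Let $Z_b$ be a component of a general fibre of $Z\to B$, and let $\mathfrak n$ be
the Lie algebra of the Zariski closure of its monodromy group. The flat subbundle
shows that $\mathfrak n$ preserves a subspace of $\fg$ of dimension $\dim\fp$.
Since $\fg$ is simple and $0<\dim\fp<\dim\fg$, we get $\mathfrak n\ne\fg$.

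On the other hand, the image of $\pi_1(Z_b)$ is normal in $\pi_1(Z)$. The image of
$\pi_1(Z)$ has finite index in $\pi_1(X)$, because $Z\to X$ is dominant. Therefore
$\mathfrak n$ is an ideal of $\fg$, and so $\mathfrak n=0$. But some element of $k$
is transcendental over $\sC$, so $Z_b\to X$ is non-constant. This contradicts
(ii).
\end{proof}

For a tuple $\theta$ of elements of $\sL$, put
\[
\fs=\{\xi\in\fg:\xi\tau=0\},\qquad \fs_\theta=\{\xi\in\fs:\xi\theta=0\}.
\]
An element $\xi\in\fg$ for which $\xi\tau$ is constant lies in $\widehat\fg$, and
hence commutes with the $\partial_a$. In particular, this applies to the elements
of $\fs$.

\begin{proposition}\label{pr:ord}
Let $\theta$ be non-constant. Suppose that there are $\xi_1,\dots,\xi_h\in\fg$ with
$\xi_a\tau_b=\delta_{ab}$ and $\xi_a\theta=0$. If $k$ is not algebraic over $\sC$,
then
\[
\ord_{\sC}\theta=\dim\fg-\dim\fs_\theta .
\]
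If $k$ is algebraic over $\sC$, then $\ord_{\sC}\theta\le\dim\fs-\dim\fs_\theta$.
\end{proposition}

\begin{proof}
We have $\partial_a\theta=-\wt\xi_a\theta$. In the first case
$\wt\fg\subset\fh(\sC)\subset\widehat\fg$, so \eqref{eq:ord} gives
$\ord_{\sC}\theta=\dim\wt\fg\,\theta$. The annihilator of $\theta$ in $\wt\fg$ is
$\fh(\CC(\tau)\langle\theta\rangle)$. It does not contain all the $\wt\xi_a$, since
$\theta$ is non-constant. By Proposition~\ref{pr:alt}, the field $k$ is algebraic
over $\CC(\tau)\langle\theta\rangle$. So $\wt\xi\theta=0$ implies $\wt\xi k=0$, which
means that $\xi\tau=0$. Thus the annihilator is $\fs_\theta$.

In the second case every element $\wt\xi+\sum c_a\partial_a$ of $\fh(\sC)$
annihilates $k$, which forces $\xi\tau_a=c_a$. Hence
$\fh(\sC)\subset\fs+\sum\CC\xi_a$, and \eqref{eq:ord} gives the bound.
\end{proof}

\section{Analytic continuation of the mirror map}

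It remains to decide over which fields the mirror map is algebraic. We begin with
a rigidity statement in one variable. It is akin to the boundary forms of the
Schwarz--Ahlfors lemma (cf.\ \cite{BKR}), but we must allow finitely many sheets
and infinitely many branch points.

\begin{proposition}\label{pr:rigid}
Let $\Sigma\ni0$ be a closed discrete subset of $\DD$, and let $S$ be a connected
unramified covering of $\DD\setminus\Sigma$ with finitely many sheets. Write
$q=e^{2\pi i\tau}$ and $\tau=x+iy$, and use primes for $d/d\tau$. Let $F$ be a
multivalued holomorphic function on $S$ whose branches at any point differ by real
polynomials in $\tau$ of degree at most $2$. Then
\[
E=\Im F-y\Re F'
\]
is single-valued on $S$. If $E>0$ and $\Delta\log E<0$ everywhere on $S$, then
$F'''$ is constant.
\end{proposition}

\begin{proof}
A real polynomial of degree at most $2$ contributes nothing to $E$, which proves
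the first assertion.

\emph{Two identities.} Differentiation gives
\[
E_x=\Im F'-y\Re F'',\qquad E_y=y\Im F'',\qquad \Delta E=2\Im F''.
\]
Consequently,
\begin{equation}\label{eq:id1}
\Delta\Bigl(\frac Ey\Bigr)=\frac2{y^2}\cdot\frac Ey .
\end{equation}
Put $G=|\nabla E|^2-E\Delta E=-E^2\Delta\log E>0$, and introduce the locally defined
harmonic functions
\[
\alpha=\Im F'',\qquad \beta=\Im(F'-\tau F''),\qquad
\gamma=\Im(2F-2\tau F'+\tau^2F'').
\]
They satisfy $\beta+x\alpha=E_x$ and $\gamma+2x\beta+x^2\alpha=2E-y^2\alpha$. It
follows that
\[
G=E_x^2+y^2\alpha^2-2E\alpha=\beta^2-\alpha\gamma .
\]
Since $\partial_\tau(\alpha,\beta,\gamma)=\frac1{2i}F'''\cdot(1,-\tau,\tau^2)$, we
obtain
\[
\partial_\tau G=iF'''\,(E-y^2\alpha+iyE_x),\qquad
|\nabla G|^2=4|F'''|^2(E^2+y^2G),\qquad
\Delta G=4y^2|F'''|^2 .
\]
Therefore
\begin{equation}\label{eq:id2}
\Delta G^{1/4}=\tfrac14\,G^{-7/4}\,|F'''|^2\,(y^2G-3E^2).
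\end{equation}

\emph{The ends over $q=0$.} Over a small punctured disc about $0$, the surface $S$
splits into finitely many punctured discs. On one of them, of degree $n$, the
function $F'''$ is a Laurent series in $q^{1/n}$. Thus
$F=P(\tau)+\sum c_\nu e^{i\nu\tau}$, where $\deg P\le3$ and $\nu$ runs over the
non-zero multiples of $2\pi/n$. The polynomial $P(\tau+n)-P(\tau)$ is real, so all
coefficients of $P$ except the constant term are real. Hence
\begin{equation}\label{eq:E}
E=\kappa y^3+\varepsilon+\sum_\nu(1+\nu y)\Im(c_\nu e^{i\nu\tau}),
\qquad \kappa,\varepsilon\in\RR .
\end{equation}
As $E>0$, its Fourier coefficients with respect to $x$ are bounded by its mean
value $\kappa y^3+\varepsilon$. Letting $y\to\infty$, we find that $c_\nu=0$ for
$\nu<0$ and that $\kappa\ge0$.

Suppose that $\kappa=0$, so that $\varepsilon>0$. If all $c_\nu$ vanish, then $G=0$.
Otherwise let $\nu$ be the least index with $c_\nu\ne0$. Then
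$G=2\varepsilon\nu^2\Im(c_\nu e^{i\nu\tau})+o(e^{-\nu y})$, which takes negative
values. Both cases are impossible. So $\kappa>0$ at every end, and as
$y\to\infty$,
\begin{equation}\label{eq:asym}
E=\kappa y^3+\varepsilon+o(1),\qquad
G=3\kappa^2y^4-6\kappa\varepsilon y+o(1).
\end{equation}
From now on, $\kappa$ and $\varepsilon$ refer to an end at which $\kappa$ is least.

\emph{The maximum principle.} Let $\Phi\ge0$ be a continuous subharmonic function
on $S$ that is bounded above by $Cy^2$ or by $Cy$ and tends to $0$ at each end over
$q=0$. Then $\Phi=0$. Indeed, the maximum of $\Phi$ over the sheets is subharmonic
on $\DD\setminus\Sigma$. It is bounded near each point of $\Sigma$, so it extends to
a subharmonic function on $\DD$, and it tends to $0$ at the unit circle.

We apply this first to $\Phi=\max(\kappa y^2-E/y,\,0)$. This function is
subharmonic by \eqref{eq:id1}, since $y^2$ satisfies the same equation, and it tends
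to $0$ at the ends by \eqref{eq:asym}. Hence
\begin{equation}\label{eq:low1}
E\ge\kappa y^3\qquad\text{on }S.
\end{equation}
Next take $\Phi=\max\bigl((3\kappa^2)^{1/4}y-G^{1/4},\,0\bigr)$. Where $\Phi>0$ we
have $y^2G<3\kappa^2y^6\le3E^2$ by \eqref{eq:low1}. So $\Phi$ is subharmonic by
\eqref{eq:id2}, and it tends to $0$ at the ends by \eqref{eq:asym}. Hence
\begin{equation}\label{eq:low2}
G\ge3\kappa^2y^4\qquad\text{on }S.
\end{equation}

Compare these bounds with \eqref{eq:asym} at the chosen end. The first gives
$\varepsilon\ge0$ and the second gives $\varepsilon\le0$. By \eqref{eq:E}, the
non-negative function $E-\kappa y^3$ then has mean value zero, so it vanishes near
this end. There $\Im F''=E_y/y=3\kappa y$, and so $F'''=3\kappa$. As $S$ is
connected, this holds everywhere.
\end{proof}

\begin{proposition}\label{pr:polydisc}
For a Calabi--Yau variation with a non-constant coupling, the field $\CC(X)$ is not
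algebraic over $\sM(\DD^h)$.
\end{proposition}

\begin{proof}
Assume the contrary. Then there is a proper closed analytic subset
$\Sigma'\subset\DD^h$, containing the coordinate hyperplanes, such that the mirror
map continues to a holomorphic map $S'\to X$, where $S'$ is a connected unramified
covering of $\DD^h\setminus\Sigma'$ with finitely many sheets. The identities
$u_a=\tau_au_0$ and $\partial_aF=v_a/u_0$ persist under continuation. The period
$u_0$ never vanishes, since the form \eqref{eq:HR} is positive on $\Omega$.

A loop in $S'$ translates $\tau$ by some $n\in\ZZ^h$ and transforms the periods by a
monodromy matrix $T$. By Lemma~\ref{le:quad}, we have $Tu_0=\lambda u_0$ and
$Tu_a=\lambda(u_a+n_au_0)$. Here $\lambda=\pm1$, because $T$ is rational and
preserves a lattice. Since $T$ is real and symplectic, it adds a real quadratic
form in $u$ to $u\cdot v$. By \eqref{eq:F}, the branches of $F$ at a point of $S'$
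therefore differ by real polynomials in $\tau$ of degree at most $2$.

Choose a vector $e$ of positive integers for which $K_e=(\sum e_a\partial_a)^3F$ is
non-constant. For small $r>0$, the torus $|q_a|=r^{e_a}$ lies in no proper analytic
subset of a polydisc containing it. So it contains a point outside $\Sigma'$ at which
$K_e\ne K_e(0)$. This point lies on a half-plane
\[
\tau=\rho+\zeta e,\qquad \Im\zeta>0,\qquad\text{with }\rho\in\RR^h .
\]
On the half-plane, $q$ is a holomorphic function of $e^{2\pi i\zeta}\in\DD$, and the
preimage of $\Sigma'$ is a discrete subset of $\DD$. Let $S$ be the component of the
induced covering that contains the original branch of the mirror map.

Divide $\Omega$ by $u_0$, so that $u=(1,\rho+\zeta e)$. Then $u\cdot v=2F$ and
$(0,e)\cdot v=dF/d\zeta$, whence
\[
\Im(\bar u\cdot v)=2\Bigl(\Im F-\Im\zeta\,\Re\frac{dF}{d\zeta}\Bigr)=2E .
\]
Thus $E>0$. The vector $d\Omega/d\zeta$ lies in $V^{3,0}\oplus V^{2,1}$. It is not
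proportional to $\Omega$, because its $u$-part is $(0,e)$. So the Gram determinant of
these two vectors with respect to \eqref{eq:HR} is negative. This determinant
equals $E^2\Delta\log E$. By Proposition~\ref{pr:rigid}, $K_e$ is constant along the
half-plane, contrary to the choice of $\rho$.
\end{proof}

For the equation \eqref{eq:hyp} we can point to a specific singularity. The local
behaviour of the mirror map at $q_s$ was studied in \cite{KR}.

\begin{proposition}\label{pr:hyp}
Let $\sD$ be a domain in the $\tau$-plane. The mirror map of \eqref{eq:hyp} is
transcendental over $\sM(\sD)$ in each of the following cases:
\begin{itemize}
\item[(a)] $s$ is odd, and $\sD$ contains the half-line $\Re\tau=0$, $0<q\le q_s$;
\item[(b)] $\sD=\CC$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $P(\tau,z)=0$, where $P\ne0$ is a polynomial in $z$ with coefficients
holomorphic in $\sD$. Consider a path to a singular point $z_*$ of \eqref{eq:hyp}
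along which $\tau(z)$ stays in $\sD$. Suppose that all the branches of $\tau(z)$
obtained by turning around $z_*$ tend to one point $\tau_*\in\sD$ as $z\to z_*$ in
any sector of finite opening. Then there are only finitely many such branches.
Indeed, after division by a power of $z-z_*$ we may assume that
$P(\tau,z_*)\not\equiv0$. For $z$ near $z_*$, the function $P(\cdot,z)$ then has a
bounded number of zeros near $\tau_*$. In each case we find a path for which this
conclusion fails.

(a) Follow the real segment to $z_*=s^{-s}$. The exponents at $z_*$ are the integers
$0,1,\dots,m-2$ and $(m-2)/2$, and the local monodromy is a transvection
\cite[\S2]{BH}. So there are a solution $\varphi$, holomorphic at $z_*$, and a linear
form $\ell$ on $\sP$ such that
\[
f-\frac{\ell(f)}{2\pi i}\,\varphi\log(z-z_*)
\]
is holomorphic at $z_*$ for every $f\in\sP$. We have $\ell(f_0)\ne0$, for otherwise
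$f_0$ would be fixed by the whole monodromy group. Since $f_0$ has a finite positive
limit at $z_*$, it follows that $\varphi(z_*)=0$. The branches
\[
2\pi i\tau=\frac{f_1+n\ell(f_1)\varphi}{f_0+n\ell(f_0)\varphi},\qquad n\in\ZZ,
\]
therefore all tend to $\log q_s$. They are pairwise distinct, because
$\ell(f_1)f_0\ne\ell(f_0)f_1$.

(b) By irreducibility, some element $g$ of the monodromy group takes $f_0$ to a
solution that involves $f_{m-1}$. Follow a corresponding loop that avoids the poles
of $\tau$, and then let $z\to z_*=0$. The branches of $gf_1/gf_0$ about $0$ have a
common finite limit. If they were finite in number, Lemma~\ref{le:quad} would show
that a non-zero power of the local monodromy at $0$ acts as a scalar on the plane
spanned by $gf_0$ and $gf_1$. This is impossible, since such a power consists of a
single Jordan block.
\end{proof}

\section{Exact orders of mirror maps and couplings}

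We can now prove the main result.

\begin{theorem}\label{th:CY}
Consider a Calabi--Yau variation with $h$ moduli and a non-constant coupling. Let
$K\ne0$ be any linear combination of the $K_{abc}$ with constant coefficients, and let
$z$ be any non-constant element of $\CC(X)$.
\begin{itemize}
\item[(a)] If $\CC(X)$ is not algebraic over a differential field $\sC$, then
\[
\ord_{\sC}K=\frac{(h+1)(3h+4)}2,\qquad \ord_{\sC}z=\frac{(h+1)(3h+4)}2-1 .
\]
Otherwise $\ord_{\sC}K\le1$.
\item[(b)] The first case occurs for $\sC=\sM(\DD^h)$.
\end{itemize}
In particular, if $h=1$, then $K$ satisfies no algebraic differential equation of
order less than $7$ with coefficients meromorphic in the unit disc.
\end{theorem}

\begin{proof}
Part (b) is Proposition~\ref{pr:polydisc}. By Proposition~\ref{pr:Sp}, the algebra
$\fg$ is symplectic, of dimension $(h+1)(2h+3)$. By Lemma~\ref{le:quad}, the
subalgebra $\fs$ consists of the elements
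\[
\xi u=\lambda u,\qquad \xi v=-\lambda v+Mu,
\]
where $\lambda\in\CC$ and $M$ is a symmetric matrix of size $h+1$. For such $\xi$,
formula \eqref{eq:F} shows that $\xi F+2\lambda F$ is a polynomial in $\tau$ of degree
at most $2$. Hence $\xi K=-2\lambda K$. So $K$ is non-constant, and
\[
\dim\fs_K=\frac{(h+1)(h+2)}2,\qquad \dim\fs_z=\dim\fs=\dim\fs_K+1 .
\]
Define $\xi_a\in\fg$ by $\xi_au_a=u_0$ and $\xi_av_0=-v_a$, the other periods being
sent to $0$. Then $\xi_a\tau_b=\delta_{ab}$ and $\xi_aF=0$, so that
$\xi_aK=\xi_az=0$. Proposition~\ref{pr:ord} now gives (a).
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{th:CY}, a function that is meromorphic in $\DD^h$ and
algebraic over $\CC(q)\langle K\rangle$ is algebraic over $\CC(q)$. In particular, the
$q$-expansion of $K$ does not converge in the whole unit polydisc.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:CY}, the order of $K$ is the same over $\CC(q)$ and over
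$\sM(\DD^h)$. Adjoining to $\CC(q)$ a transcendental element that is algebraic over
$\CC(q)\langle K\rangle$ would lower the transcendence degree of this field.
\end{proof}

We return to \eqref{eq:hyp}. Let $W_j$ be the Wronskian of
$f_0/f_0,\dots,f_{j-1}/f_0$ with respect to $\delta$, so that $W_1=W_2=1$. The
Yukawa couplings of \eqref{eq:hyp} are
\[
K_j=s\,\frac{W_jW_{j+2}}{W_{j+1}^2},\qquad 1\le j\le m-2,
\]
and $K_1=K$.

\begin{theorem}\label{th:s}
Let $s\ge5$ and $r=\lfloor(s-1)/2\rfloor$. If the mirror map $z(q)$ is transcendental
over a differential field $\sC$, then
\[
\ord_{\sC}z=4r-2,\qquad \ord_{\sC}K=\max\{7,\,6r-6\},\qquad
\ord_{\sC}(K_1,\dots,K_{m-2})=r^2+r+1 .
\]
This applies to the field of all meromorphic functions of $\tau\in\CC$, which contains
$\CC(q)$. For odd $s$ it also applies to the field of functions meromorphic in any
domain of the $q$-plane that contains $[0,q_s]$.
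\end{theorem}

\begin{proof}
The last two assertions follow from Proposition~\ref{pr:hyp}. The algebra $\fg$ is
$\mathfrak{sp}_{2r}$ or $\mathfrak{so}_{2r+1}$, of dimension $2r^2+r$. The local
monodromy at $0$ is $e^{2\pi iN}$, where $Nf_0=0$ and $Nf_j=f_{j-1}$. So $N\in\fg$, and
the spaces $\sP_j=\ker N^j=\langle f_0,\dots,f_{j-1}\rangle$ satisfy
$\sP_j^\perp=\sP_{m-j}$. The element $\xi_1=2\pi iN$ sends $\tau$ to $1$ and
annihilates $z$ and all the $W_j$. We may therefore use Proposition~\ref{pr:ord}.

By Lemma~\ref{le:quad}, the algebra $\fs$ consists of the $\xi\in\fg$ that act on the
isotropic plane $\sP_2$ as a scalar $\lambda$. The stabilizer of $\sP_2$ has
codimension $4r-5$ in $\fg$, and $\fs$ has codimension $3$ in the stabilizer. This
gives $\ord_{\sC}z=4r-2$.

An element of $\fs$ acts on $\sP/\sP_2^\perp$ as $-\lambda$. On $\sP_2^\perp/\sP_2$ it
acts as an arbitrary element of the symplectic or orthogonal algebra of that space,
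independently of $\lambda$. We have
\[
\xi K=s\,\delta^2\Bigl(\frac{\xi f_2-\lambda f_2}{f_0}\Bigr),
\]
which vanishes if and only if $\xi f_2-\lambda f_2\in\sP_2$. For $r=2$ this is the single
condition $\lambda=0$. For $r\ge3$ the class of $f_2$ is a non-zero isotropic vector of
$\sP_2^\perp/\sP_2$. The class of $\xi f_2-\lambda f_2$ then runs over the tangent space
to the cone of such vectors, which has dimension $2r-4$ in both cases. So $K$ is
non-constant, and its order is $7$ or $6r-6$, respectively.

Finally, $\xi\in\fs$ annihilates all the $K_j$ if and only if it annihilates all the
$W_j$. Suppose that $(\xi-\lambda)f_i\in\sP_i$ for all $i<j$. Then $\xi W_{j+1}$ is the
Wronskian of $f_0/f_0,\dots,f_{j-1}/f_0$ and $(\xi f_j-\lambda f_j)/f_0$, which vanishes
exactly when $(\xi-\lambda)f_j\in\sP_j$. By induction, $\xi$ annihilates all the $W_j$ if
and only if $\xi-\lambda$ is strictly triangular; as $\xi$ has trace zero, this forces
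$\lambda=0$. The strictly triangular elements of $\fg$ form a space of dimension $r^2$,
on which $\xi f_1=0$ is one non-trivial condition. The order is therefore
$2r^2+r-(r^2-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quintic}]
Take $s=5$ in Theorem~\ref{th:s}. If $z$ is algebraic over $\sC$, use the second part
of Proposition~\ref{pr:ord} and the equality $\dim\fs-\dim\fs_K=1$ found above.
\end{proof}

The same formalism excludes relations between the values of the quintic coupling at
different arguments. Let $s=5$, and fix a half-plane $\Im\tau>y_0$ on which $z$ is
holomorphic, takes its values in $X$, and is injective modulo $\ZZ$.

\begin{theorem}\label{th:several}
Let $\sC$ be a differential field, and let $\sigma_1,\dots,\sigma_n\in\sC$ be
non-constant germs with values in this half-plane, no two of which differ by an
integer. Suppose that each function $z_j=z(e^{2\pi i\sigma_j})$ is transcendental over
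$\sC$. Then the $7n$ functions
\[
(\delta^lK)(e^{2\pi i\sigma_j}),\qquad 0\le l\le6,\quad 1\le j\le n,
\]
are algebraically independent over $\sC$. In particular, the functions
$(\delta^lK)(q^j)$ with $0\le l\le6$ and $j\ge1$ are algebraically independent over
$\sM(\DD)$.
\end{theorem}

\begin{proof}
Let $\sL_j$ and $Y_j$ be the results of substituting $\sigma_j$ for $\tau$ in $\sL$ and
$Y$. The arguments of Section~3 apply to $\sL_j$ and the derivation $d/d\sigma_j$, which
preserves $\sC$. Put $\sE=\sC\sL_1\dotsb\sL_n$. Every $\sC$-derivation of $\sE$
annihilates $\sigma_j$ and $d\sigma_j/d\tau$. So the proof of Lemma~\ref{le:h} gives
$\Der_{\sC}\sE=\sE\otimes\fh$ for a subalgebra $\fh\subset\fg^n$. By
Proposition~\ref{pr:alt}, $\fh$ maps onto each factor. It suffices to prove that
$\fh=\fg^n$, for then the fields $\sC\sL_j$ are algebraically independent over $\sC$, and
Theorem~\ref{th:quintic}(a) applies to each of them.

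Suppose that $\fh\ne\fg^n$. A subalgebra of a product of simple Lie algebras that maps
onto every pair of factors is the whole product (the Goursat--Ribet lemma \cite{Ri}).
Hence the image of $\fh$ in some pair of factors, say the first two, is the graph of an
automorphism of $\mathfrak{sp}_4$. This automorphism has the form
$\xi\mapsto M^{-1}\xi M$. By \eqref{eq:DY}, the matrix $\Psi=Y_2M^{-1}Y_1^{-1}$ satisfies
\[
D\Psi=A_2(D)\Psi-\Psi A_1(D)\qquad\text{for all }D\in\Der_{\sC}\sE,
\]
where $A_j$ is $A$ written in the variable $z_j$. Apply Lemma~\ref{le:spread} to the
graph of $\Psi$, with $k'=\CC(z_1,z_2)$, and take a general curve $C$ in a general fibre.
Since $z_1\ne z_2$, we obtain two distinct non-constant maps $p_1,p_2\colon C\to X$ for
which the pull-backs of \eqref{eq:hyp} are isomorphic flat bundles.

Both pull-backs are irreducible, and they underlie variations of Hodge structure, because
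\eqref{eq:hyp} is the Picard--Fuchs equation of the mirror quintic. The isomorphism is
unique up to a scalar. By the theorem of the fixed part it has pure Hodge type,
necessarily $(0,0)$. It thus preserves $V^{3,0}$, which means that the vectors
$(f_0,\dots,f_3)\circ p_2$ and $\bigl((f_0,\dots,f_3)\circ p_1\bigr)M'$ are proportional
for some constant invertible matrix $M'$.

Let $c$ be a point of the completion of $C$ with $p_1(c)=0$. The local monodromy at $c$ is
a single unipotent Jordan block. The monodromy of \eqref{eq:hyp} is a transvection at
$5^{-5}$ and has finite order at $\infty$, so $p_2(c)=0$ as well. Near $c$ we use the
Frobenius solutions on both sides. Then $M'$ intertwines the local monodromies, and so it
preserves the flag $(\sP_j)$. It follows that $\tau\circ p_2$ is an affine function of
$\tau\circ p_1$, and that $K\circ p_2$ is a constant multiple of $K\circ p_1$. The constant
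is $1$, since both functions take the value $5$ at $c$. But $K=5+2875z+\dotsb$ is
injective near $z=0$. Hence $p_1=p_2$, a contradiction.

For the last assertion take $\sigma_j=j\tau$ and $\sC=\sM(\{\Im\tau>0\})$. This field is
stable under $\tau\mapsto\tau/j$, so Proposition~\ref{pr:hyp}(a) shows that each $z_j$ is
transcendental over it.
\end{proof}

\begin{remark}
Both questions in Remarks~2 and~3 at the end of \cite{Z} have negative answers, for the
quintic and for every Calabi--Yau variation with one modulus and a non-constant coupling.
A power series with coefficients of polynomial growth converges in $\DD$. By the
Corollary, such a series is algebraic over $\CC(q)$ if it lies in
$\CC(q)\langle K\rangle$, so series of this kind cannot generate that field. Also, $K$ is
not algebraic over $\CC(q)\langle z\rangle$, since the two functions have orders $7$ and
$6$. By Theorem~\ref{th:s}, the equation of order $2s-3$ for the mirror map in
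\cite[Proposition~1]{Z} is not minimal for any $s\ge5$.
\end{remark}

\begin{remark}
If $z$ is transcendental over $\sC$, then it remains so over every differential extension
of $\sC$ of transcendence degree less than $\ord_{\sC}z$. So in
Theorem~\ref{th:quintic} we may enlarge the field of coefficients, any finite number of
times, by solutions of algebraic differential equations of order at most $5$.
\end{remark}

\begin{remark}
The radius $1$ in Theorem~\ref{th:CY}(b) cannot be lowered for all families at once. Pull
the mirror quintic back by $z\mapsto z^n$. In the new canonical coordinate the coupling is
a constant multiple of $K(q^n)$, and its radius of convergence tends to $1$ as
$n\to\infty$.
\end{remark}

\begin{remark}
For even $s$ we have proved the transcendence of the mirror map over the meromorphic
functions of $\tau\in\CC$, but not over $\sM(\DD)$. Our results also say nothing about the
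values of $z(q)$ and $K(q)$ at algebraic points. The Corollary shows that the growth
condition needed in Nesterenko's method fails for these functions.
\end{remark}

\end{document}
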